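\documentclass[10pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm,enumitem}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}
\setlist[enumerate,1]{label=(\alph*), ref=(\alph*)}
\numberwithin{equation}{section}

\swapnumbers
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem*{Theorem*}{Theorem}
\newtheorem*{Corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}

\DeclareMathOperator{\Clos}{Clos}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Haus}[1]{\mathscr{H}^{#1}}
\newcommand{\Leb}[1]{\mathscr{L}^{#1}}
\newcommand{\cnt}[1]{\mathscr{C}^{#1}}
\newcommand{\Der}{\mathrm{D}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\dd}{\bm{\delta}}
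\newcommand{\np}{\bm{\xi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\restrict}{\mathbin{\llcorner}}

\title{A short proof of the anisotropic Heintze--Karcher inequality\\ for finite perimeter sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the anisotropic Heintze--Karcher inequality of De Rosa, Kolasi\'nski and Santilli for sets of finite perimeter, including the characterization of finite unions of Wulff shapes as its equality cases. The proof uses one test vector field, the second order differentiability of concave functions and the area formula. It needs no regularity theory, and it applies to integrands of class $\cnt{2}$ and to merely measurable mean curvatures.
\end{abstract}

\section{Introduction}

Among sets of given volume, the anisotropic surface energy
\[
\mathcal{P}_F(E)=\int_{\partial^*E}F(\mathbf{n}(E,x))\ud\Haus{n}(x)
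\]
is minimized exactly by the Wulff shapes of $F$; see Taylor \cite{Tay}. The classification of its \emph{critical points} is harder. For smooth boundaries it is due to Alexandrov \cite{Ale} in the case of the area, and to He, Li, Ma and Ge \cite{HLMG} for smooth elliptic integrands. The latter follow Montiel and Ros \cite{MR}, who deduce rigidity from the equality case of the Heintze--Karcher inequality.

For sets of finite perimeter, Delgadino and Maggi \cite{DM} settled the case of the area. De Rosa, Kolasi\'nski and Santilli \cite{DKS} treated elliptic integrands of class $\cnt{3}$ ($\cnt{2,\alpha}$ in the published version) and sets whose reduced boundary is $\Haus{n}$ almost closed. Their main theorem is a Heintze--Karcher inequality together with its equality case. Its proof combines Allard's anisotropic regularity theorem \cite{All}, Schauder estimates, a Lusin~(N) property of the generalized normal bundle, a criterion for positive reach based on a Steiner formula, and the classification of umbilical hypersurfaces of class $\cnt{1,1}$.

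The later approaches known to us also go through the normal bundle. Hug and Santilli \cite{HS} prove a Heintze--Karcher inequality for closed sets in terms of the curvatures of that bundle. To apply it here, one still needs the Lusin property, and one has to identify those curvatures with the distributional mean curvature. For bounded mean curvature and integrands of class $\cnt{3}$ this identification is the locality theorem of Kolasi\'nski and Santilli \cite{KS2}, which rests on their quadratic flatness theorem \cite{KS1} and again on \cite{All}. The resulting framework is assembled in \cite{San2}.

In this paper we prove the theorem of \cite{DKS} without any of these results; see Theorem~\ref{main}. The terminology is explained in Section~\ref{prel}.

\begin{Theorem*}
Let $n\ge1$, let $F$ be an elliptic integrand of class $\cnt{2}$, and let $E\subseteq\R^{n+1}$ be a set of finite perimeter, not equivalent to $\R^{n+1}$, with $\Haus{n}(\Clos(\partial^*E)\setminus\partial^*E)=0$. Suppose $E$ has distributional $F$-mean curvature $H$, and $0<H\le c$ for some $c<\infty$. Then $E$ has finite volume and
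\[
\Leb{n+1}(E)\le\frac{n}{n+1}\int_{\partial^*E}\frac{F(\mathbf{n}(E,x))}{H(x)}\ud\Haus{n}(x).
\]
Equality holds if and only if $E$ is equivalent to a finite union of disjoint open Wulff shapes with radii at least $n/c$.
\end{Theorem*}

Compared with \cite{DKS}, the integrand is less regular, and the H\"older continuity of $H$ on the regular part of the boundary is not assumed. The classification of critical points follows as usual; see Corollary~\ref{critical}.

\begin{Corollary*}
Let $F$ be as above, and let $E$ be a set of finite perimeter and finite volume with $\Haus{n}(\Clos(\partial^*E)\setminus\partial^*E)=0$. If $E$ is a volume-constrained critical point of $\mathcal{P}_F$, then it is equivalent to a finite union of disjoint open Wulff shapes with equal radii.
\end{Corollary*}

The proof does not parametrize $E$ from its boundary, which may be singular. It works inside $E$, where the distance $\dd$ to the boundary is twice differentiable almost everywhere for free, and it bounds from below the Jacobian $J$ of the nearest point projection $\np$. The same argument is run twice. The weak maximum principle first gives the crude bound $J\ge(1+c\dd/n)^{-n}$. By the area formula, this forces a definite amount of boundary to lie quadratically close to the tangent plane at each nearest point. That is enough to replace $-c$ in the maximum principle by the Lebesgue value of $H$, which gives the sharp bound $J\ge(1-\dd\,(H\circ\np)/n)^{-n}$. In the equality case, we apply the resulting inequality near a maximum point of $\dd$, and find that the largest Wulff shape inside a component touches the boundary everywhere.

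Several ingredients are borrowed. The final integration is that of Montiel and Ros. The test field of Section~\ref{maxp} is of the kind used by Solomon and White \cite{SW}, and Lemma~\ref{mp}\ref{mp:a} is a known maximum principle, see De Philippis, De Rosa and Hirsch \cite{DDH}; we reprove it. That such a principle yields a Lusin property was shown by Santilli \cite{San1} and is central to \cite{DKS}. Lemma~\ref{jac} is a doubling of variables as in the theory of viscosity solutions \cite{CIL}, and is close in spirit to the Jacobian estimates of Cabr\'e \cite{Cab}. The volume of inner parallel sets was used to detect balls by Julin and Niinikoski \cite{JN}, and Wulff shapes in \cite{San2}. Our contribution is the two-step argument, in which the one-sided Lemma~\ref{mp}\ref{mp:b} takes the place of regularity and locality, and the treatment of equality without positive reach or umbilicity.

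Section~\ref{prel} fixes the notation and states the classical results that we use. Section~\ref{maxp} contains the maximum principle, and Section~\ref{secjac} the two bounds for the Jacobian. The theorem and its corollary are proved in Section~\ref{secmain}.

\section{Preliminaries}\label{prel}

\subsection*{Notation}
We fix $n\ge1$. The scalar product of $\R^{n+1}$ is denoted by $\bullet$ and closed Euclidean balls by $\mathbf{B}(x,\rho)$. Second derivatives are regarded as symmetric linear maps. Two sets are \emph{equivalent} if they differ by an $\Leb{n+1}$ null set. For a set $E$ of finite perimeter, $\partial^*E$ is the reduced boundary and $\mathbf{n}(E,\cdot)$ the exterior unit normal, and we write
\[
\nu=\mathbf{n}(E,\cdot),\qquad \mu=\Haus{n}\restrict\partial^*E,\qquad \Sigma=\Clos(\partial^*E)=\spt\mu .
\]
By De Giorgi's theorem \cite[3.59]{AFP}, $\partial^*E$ is countably rectifiable, and at each $x\in\partial^*E$ the measure $\mu$ has $n$-density one and the blow-ups of $E$ converge to the half-space with exterior normal $\nu(x)$. We also use the following two classical results.

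\begin{Theorem}[Alexandrov; {\cite[14.25]{Vil}}]\label{alex}
Let $f$ be a function on an open subset of $\R^{n+1}$ which is locally the sum of a concave function and a smooth one. At almost every $y$, the function $f$ is differentiable and there is a symmetric map $\Der^2f(y)$ such that, as $z\to0$,
\begin{gather*}
f(y+z)=f(y)+\nabla f(y)\bullet z+\tfrac12\Der^2f(y)z\bullet z+o(|z|^2),\\
\nabla f(y+z)=\nabla f(y)+\Der^2f(y)z+o(|z|).
\end{gather*}
In the second formula $y+z$ ranges over the points of differentiability of $f$.
\end{Theorem}

\begin{Theorem}[Area formula; {\cite[3.1.8, 3.2.5]{Fed}}]\label{areaf}
Let $A$ be a Borel set of full measure in an open subset of $\R^{n+1}$, and let $\Psi:A\to\R^{n+2}$ be differentiable relative to $A$ at each point of $A$, with Jacobian $J_{n+1}\Psi$. Then for every Borel function $f\ge0$
\[
\int_A(f\circ\Psi)\,J_{n+1}\Psi\ud\Leb{n+1}=\int f(q)\,\Haus{0}(\Psi^{-1}\{q\})\ud\Haus{n+1}(q).
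\]
\end{Theorem}

\subsection*{Anisotropic integrands and mean curvature}

\begin{Definition}
An \emph{elliptic integrand of class $\cnt{2}$} is a norm $F$ on $\R^{n+1}$, of class $\cnt{2}$ away from the origin, such that $F-\gamma|\cdot|$ is convex for some $\gamma>0$. Its dual norm is $F^*(v)=\sup\{p\bullet v:F(p)\le1\}$. The \emph{Wulff shape} with centre $a$ and radius $r$ is $W(a,r)=\{y:F^*(y-a)<r\}$. We set $\omega=\Leb{n+1}(W(0,1))$.
\end{Definition}

\begin{Remark}
We fix such an $F$. For $p\ne0$, the map $\Der^2F(p)$ annihilates $p$ and is positive definite on $p^\perp$, and
\begin{equation}\label{dual}
p\bullet\nabla F(p)=F(p),\qquad F^*(\nabla F(p))=1,\qquad |p\bullet v|\le F(p)F^*(v)\quad\text{for all }v.
\end{equation}
The functions $F^2/2$ and $(F^*)^2/2$ are Legendre transforms of each other, and the first has positive definite Hessian away from $0$. Their gradients are therefore mutually inverse $\cnt{1}$ diffeomorphisms of $\R^{n+1}\setminus\{0\}$. Thus $F^*$ is of class $\cnt{2}$ away from $0$, and if $v\neq0$ and $p=\nabla F^*(v)$, then
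\begin{equation}\label{inverse}
F(p)=1,\qquad v=F^*(v)\nabla F(p),\qquad F^*(v)\,\Der^2F(p)\,\Der^2F^*(v)\,e=e\quad\text{for }e\in p^\perp .
\end{equation}
The last identity is the derivative of the second in the direction $e$.

Finally, let $|u|=1$ and $p\ne0$. Since $F-\gamma|\cdot|$ is convex and homogeneous, it lies above its differential at $p$. Evaluating at $\pm u$, we get
\begin{equation}\label{ell}
F(u)-|u\bullet\nabla F(p)|\ge\gamma\Bigl(1-\frac{|u\bullet p|}{|p|}\Bigr)\ge\frac{\gamma}{2}\,\frac{|u\wedge p|^2}{|p|^2}.
\end{equation}
\end{Remark}

\begin{Definition}\label{def:H}
Let $E$ have finite perimeter and let $V$ be the unit density varifold of $\partial^*E$. Its \emph{first variation} with respect to $F$ is
\[
\delta_FV(g)=\int F(\nu)\dv g-\nu\bullet\Der g\,\nabla F(\nu)\ud\mu\qquad\text{for }g\in\cnt{1}_c(\R^{n+1},\R^{n+1}).
\]
This is the derivative of $\mathcal{P}_F$ along deformations of $E$ with initial velocity $g$; see \cite[Appendix A]{DDG}. A Borel function $H$ is the \emph{distributional $F$-mean curvature} of $E$ if
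\begin{equation}\label{H}
\delta_FV(g)=\int H\,\nu\bullet g\ud\mu\qquad\text{for all such }g.
\end{equation}
\end{Definition}

\begin{Remark}
In \cite[Theorem 6.4]{DKS} the hypothesis is phrased through the vector $\overline{\mathbf{h}}_F=F(\nu)\mathbf{h}_F$ that represents $-\delta_FV$, with $H=-\overline{\mathbf{h}}_F\bullet\nu$. This vector is taken there to be normal: the proof starts from the identity $H=F(\nu)|\mathbf{h}_F|$, which is also what makes the two forms of the inequality in that paper agree. That identity is \eqref{H}. If one only assumes $\overline{\mathbf{h}}_F$ to be bounded, then for $F$ of class $\cnt{3}$ it is automatically normal under the hypothesis on $\Clos(\partial^*E)$, by \cite{KS1} and \cite[Theorem 1.1]{KS2}.
\end{Remark}

\begin{Remark}\label{wulff}
On $\partial W(a,r)$ the exterior normal $\nu$ is a positive multiple of $\nabla F^*(x-a)$, so $\nabla F(\nu)=X$ and $F(\nu)=\nu\bullet X$, where $X(x)=(x-a)/r$. The divergence theorem gives
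\begin{equation}\label{perW}
\mathcal{P}_F(W(a,r))=(n+1)\,\omega\,r^n .
\end{equation}
The integrand of the first variation is $\nu\bullet(X\dv g-\Der g\,X)$, and for smooth $g$ we have $\dv(X\dv g-\Der g\,X)=(n/r)\dv g$. Hence $W(a,r)$ has distributional $F$-mean curvature $n/r$.
\end{Remark}

\subsection*{Anisotropic nearest point projection}
From here to the end of Section~\ref{secjac} we assume
\begin{equation}\label{hyp}
\begin{gathered}
E\text{ has finite perimeter},\qquad \Sigma\ne\varnothing,\qquad \Haus{n}(\Sigma\setminus\partial^*E)=0,\\
\text{\eqref{H} holds with }0<H\le c\text{ on }\partial^*E .
\end{gathered}
\end{equation}
By the Lebesgue differentiation theorem, there is a Borel set $\Sigma_0\subseteq\partial^*E$ of full $\mu$ measure such that
\begin{equation}\label{leb}
\lim_{\rho\downarrow0}\rho^{-n}\int_{\mathbf{B}(x,\rho)}|H-H(x)|+|\nu-\nu(x)|\ud\mu=0\qquad\text{for }x\in\Sigma_0 .
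\end{equation}
The closed set $\Sigma$ is $\Leb{n+1}$ null, and the characteristic function of $E$ is almost everywhere constant on each component of its complement. So $E$ is equivalent to a union $\Omega$ of components of $\R^{n+1}\setminus\Sigma$. Comparing blow-ups, we see that for every Wulff shape $W$
\begin{equation}\label{touch}
W\subseteq\Omega\ \text{ and }\ x\in\partial W\cap\partial^*E\quad\Longrightarrow\quad\nu(x)=\mathbf{n}(W,x).
\end{equation}

\begin{Definition}
We set $\dd(y)=\min\{F^*(x-y):x\in\Sigma\}$. Then $W(y,\dd(y))\subseteq\Omega$ for $y\in\Omega$. Near each point of $\Omega$, the function $\dd$ is an infimum of functions with uniformly bounded Hessians, so Theorem~\ref{alex} applies to it. We fix a Borel set $\Omega_0$ of full measure in $\Omega$ on which the conclusions of that theorem hold. For $y\in\Omega_0$ we abbreviate
\begin{equation}\label{abbr}
r=\dd(y),\qquad p=-\nabla\dd(y),\qquad \Lambda=-\Der^2\dd(y),\qquad T=p^\perp .
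\end{equation}
\end{Definition}

\begin{Lemma}\label{proj}
Let $y\in\Omega_0$.
\begin{enumerate}
\item\label{proj:a} There is a unique $x=\np(y)\in\Sigma$ with $F^*(x-y)=r$. It satisfies $p=\nabla F^*(x-y)$, $F(p)=1$ and $x=y+r\nabla F(p)$.
\item\label{proj:b} The map $\np$ is differentiable at $y$ relative to $\Omega_0$. Its derivative takes values in $T$, and $\Der\np(y)e=e+r\Der^2F(p)\Lambda e$ for $e\in T$.
\item\label{proj:c} If $x\in\partial^*E$, then $p=|p|\nu(x)$. In particular $|p|F(\nu(x))=1$ and $y=x-r\nabla F(\nu(x))$.
\end{enumerate}
\end{Lemma}

\begin{proof}
If $x$ is a nearest point, then $F^*(x-\cdot)-\dd$ has a minimum at $y$. So $p=\nabla F^*(x-y)$, and \eqref{inverse} gives \ref{proj:a}. Differentiating $\np(y)=y+\dd(y)\nabla F(-\nabla\dd(y))$ we get
\[
\Der\np(y)e=e-(p\bullet e)\nabla F(p)+r\Der^2F(p)\Lambda e\qquad\text{for }e\in\R^{n+1}.
\]
This vector is orthogonal to $p$, because $p\bullet\nabla F(p)=1$ and $\Der^2F(p)p=0$. This proves \ref{proj:b}. Part \ref{proj:c} is \eqref{touch} for $W(y,r)$.
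\end{proof}

\begin{Definition}
For $y\in\Omega_0$ we set $J(y)=\det(\Der\np(y)|T)$.
\end{Definition}

\section{The maximum principle}\label{maxp}

\begin{Definition}
Let $x\in\Sigma$, $p\in\R^{n+1}\setminus\{0\}$, and let $Q$ be a symmetric linear map. We call $(p,Q)$ a \emph{barrier at $x$} if
\[
p\bullet z+\tfrac12Qz\bullet z\ge-o(|z|^2)\qquad\text{as }z\to0\text{ with }x+z\in\Sigma .
\]
For $K,\rho>0$ we set $A(x,p,K,\rho)=\{x+z:|z|\le K\rho,\ p\bullet z\le K\rho^2\}$.
\end{Definition}

\begin{Lemma}\label{mp}
Let $(p,Q)$ be a barrier at $x\in\Sigma$, and let $\tau=\tr(\Der^2F(p)Q)$.
\begin{enumerate}
\item\label{mp:a} We have $\tau\ge-c$.
\item\label{mp:b} If $x\in\Sigma_0$, $p=|p|\nu(x)$, and $\liminf_{\rho\downarrow0}\rho^{-n}\mu(A(x,p,K,\rho))>0$ for some $K$, then $\tau\ge H(x)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $x=0$ and $w(z)=p\bullet z+\frac12Qz\bullet z$. It suffices to prove the lemma for $Q$ plus an arbitrarily small positive multiple of the identity. We may thus assume that there are $\sigma>0$ and a closed ball $B$ centred at $0$ such that
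\[
w(z)\ge\sigma|z|^2\ \text{ on }\Sigma\cap B,\qquad \nabla w\neq0\ \text{ on }B .
\]
Below, $C$ denotes positive constants independent of $\eps$. For small $\eps>0$ define on $B$
\[
X=\nabla F(\nabla w),\qquad \psi=\max\{\eps-w,0\},\qquad g=\psi^2X .
\]
On $\Sigma\cap B$ we have $\psi\le\eps$, and $\psi=0$ outside $\mathbf{B}(0,\sqrt{\eps/\sigma})$. So we may use $g$ in \eqref{H} after multiplying it by a cutoff function, and the cutoff does not affect the integrals. Since $X\bullet\nabla w=F(\nabla w)$, the integrand of $\delta_FV(g)$ is
\[
\psi^2F(\nu)\dv X-\psi^2\,\nu\bullet\Der X\,\nabla F(\nu)
-2\psi\bigl[F(\nu)F(\nabla w)-(\nu\bullet X)(\nabla w\bullet\nabla F(\nu))\bigr].
\]
Let $\theta=|\nu\wedge\nabla w|/|\nabla w|$. As $\Der X=\Der^2F(\nabla w)Q$ and $\Der^2F(\nabla w)$ is symmetric and annihilates $\nabla w$, we have $|\nu\bullet\Der X\,\nabla F(\nu)|\le C\theta$. By \eqref{dual} and \eqref{ell}, the square bracket is at least $F(\nabla w)(F(\nu)-|\nu\bullet X|)\ge\theta^2/C$. The last two terms of the integrand therefore add up to at most
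\[
C\psi^2\theta-2\psi\theta^2/C\le C^3\psi^3\le C^3\eps\,\psi^2 .
\]
Let $\mu_\eps$ be the probability measure proportional to $\psi^2\mu\restrict B$. It exists because $0\in\spt\mu$. We have shown that $\int H\,\nu\bullet X-F(\nu)\dv X\ud\mu_\eps\le C\eps$. The supports of $\mu_\eps$ shrink to $0$, where the continuous functions $X$ and $\dv X$ take the values $\nabla F(p)$ and $\tau$. Hence
\begin{equation}\label{avg}
\limsup_{\eps\downarrow0}\int f\ud\mu_\eps\le0,\qquad\text{where }f=H\,\nu\bullet\nabla F(p)-\tau F(\nu).
\end{equation}
By \eqref{dual} we have $f\ge-(c+\tau)F(\nu)$, and \ref{mp:a} follows.

Under the hypotheses of \ref{mp:b}, we have $w\le C\rho^2$ on $A(0,p,K,\rho)$. Choosing $\rho$ with $C\rho^2=\eps/2$, we get $\psi\ge\eps/2$ on this set, so $\int_B\psi^2\ud\mu\ge\eps^{2+n/2}/C$. Consequently
\[
\mu_\eps\le C\eps^{-n/2}\,\mu\restrict\mathbf{B}(0,\sqrt{\eps/\sigma}) .
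\]
By \eqref{leb}, the integrals in \eqref{avg} converge to $f(0)=(H(0)-\tau)F(\nu(0))$. Thus $\tau\ge H(0)$.
\end{proof}

\section{The Jacobian of the nearest point projection}\label{secjac}

We keep the abbreviations \eqref{abbr}. The first lemma turns a maximum principle at $\np(y)$ into a bound for $J(y)$.

\begin{Lemma}\label{jac}
Let $y\in\Omega_0$ and $h\in\R$. Suppose that $\tr(\Der^2F(p)Q)\ge h$ whenever $(p,Q)$ is a barrier at $\np(y)$. Then
\[
rh<n\qquad\text{and}\qquad J(y)\ge(1-rh/n)^{-n}.
\]
\end{Lemma}

\begin{proof}
Let $x=\np(y)$, $S=\Der^2F(p)$ and $G=\Der^2F^*(x-y)$. For any linear map $L$ of $\R^{n+1}$, the definition of $\dd$ gives
\[
F^*\bigl((x+z)-(y+Lz)\bigr)\ge\dd(y+Lz)\qquad\text{whenever }x+z\in\Sigma .
\]
Expanding both sides to second order in $z$, we see that $(p,Q)$ is a barrier at $x$, where
\[
Qz\bullet z=G(z-Lz)\bullet(z-Lz)+\Lambda Lz\bullet Lz .
\]

The map $S$ is positive semidefinite with image $T$. Let $v_1,\dots,v_n$ be an orthonormal basis of $T$ consisting of eigenvectors of $S^{1/2}\Lambda S^{1/2}$, with eigenvalues $\lambda_i$. The vectors $e_i=S^{1/2}v_i$ form a basis of $T$, and
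\[
S\Lambda e_i=\lambda_ie_i,\qquad \Lambda e_i\bullet e_i=\lambda_i,\qquad Ge_i\bullet e_i=\frac1r,\qquad \tr(SQ)=\sum_{i=1}^nQe_i\bullet e_i .
\]
The third identity holds because $rSGe_i=e_i$ by \eqref{inverse}, that is, $rS^{1/2}Ge_i=v_i$. By Lemma~\ref{proj}\ref{proj:b}, the eigenvalues of $\Der\np(y)|T$ are $m_i=1+r\lambda_i$.

Given real numbers $l_1,\dots,l_n$, choose $L$ with $Le_i=l_ie_i$. The hypothesis becomes
\[
rh\le\sum_{i=1}^n\bigl((1-l_i)^2+r\lambda_il_i^2\bigr)=\sum_{i=1}^n\bigl(1-2l_i+m_il_i^2\bigr).
\]
Letting $l_i\to+\infty$ shows that each $m_i$ is positive. The choice $l_i=1/m_i$ then gives $\sum_i1/m_i\le n-rh$. Hence $rh<n$, and by the inequality of arithmetic and geometric means $1/J(y)=\prod_i1/m_i\le(1-rh/n)^n$.
\end{proof}

Together with Lemma~\ref{mp}\ref{mp:a}, this gives the crude bound
\begin{equation}\label{crude}
J\ge(1+c\dd/n)^{-n}>0\qquad\text{on }\Omega_0 .
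\end{equation}

\begin{Lemma}\label{area}
If $N\subseteq\Sigma$ and $\mu(N)=0$, then $\Leb{n+1}(\np^{-1}(N))=0$. In particular $\np(y)\in\Sigma_0$ for almost all $y\in\Omega$. Moreover, for every Borel function $f\ge0$ on $\partial^*E\times(0,\infty)$,
\begin{equation}\label{change}
\int_\Omega f(\np,\dd)\,J\ud\Leb{n+1}\le\int F(\nu(x))\int_0^\infty f(x,t)\ud t\ud\mu(x).
\end{equation}
\end{Lemma}

\begin{proof}
Consider $\Psi=(\np,\dd):\Omega_0\to\Sigma\times(0,\infty)$. By Lemma~\ref{proj}\ref{proj:b}, $\Der\Psi(y)$ takes values in $T\times\R$. It sends $e\in T$ to $(\Der\np(y)e,0)$, and it sends $p/|p|$ to a vector with last component $-|p|$. So $J_{n+1}\Psi=|p|J$. By Lemma~\ref{proj}\ref{proj:c}, each point of $\partial^*E\times(0,\infty)$ has at most one preimage under $\Psi$. Since $\Sigma$ is rectifiable and $\Haus{n}\restrict\Sigma=\mu$, we have $\Haus{n+1}\restrict(\Sigma\times\R)=\mu\times\Leb{1}$; see \cite[3.2.23]{Fed}. Theorem~\ref{areaf} now gives
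\[
\int_{\Omega_0}f(\np,\dd)\,|\nabla\dd|\,J\ud\Leb{n+1}\le\int\!\!\int_0^\infty f(x,t)\ud t\ud\mu(x)
\]
for every Borel function $f\ge0$ on $\Sigma\times(0,\infty)$. The first assertion follows because $|\nabla\dd|J>0$. To get \eqref{change}, replace $f$ by $F(\nu)f$ and use Lemma~\ref{proj}\ref{proj:c}.
\end{proof}

The crude bound now improves itself.

\begin{Lemma}\label{sharp}
If $y\in\Omega_0$ and $x=\np(y)\in\Sigma_0$, then
\[
rH(x)<n\qquad\text{and}\qquad J(y)\ge\bigl(1-rH(x)/n\bigr)^{-n}.
\]
\end{Lemma}

\begin{proof}
By Lemma~\ref{jac} and Lemma~\ref{proj}\ref{proj:c}, it is enough to check the lower bound for $\mu$ required in Lemma~\ref{mp}\ref{mp:b}. Let $\rho$ be small and $y'\in\Omega_0\cap\mathbf{B}(y,\rho)$. Since $\np$ and $\dd$ are differentiable at $y$, there is $K$, independent of $\rho$ and $y'$, with
\[
|\np(y')-x|\le K\rho\qquad\text{and}\qquad|\dd(y')-r|\le K\rho .
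\]
We have $p\bullet(x-y)=r$, and $p\bullet(\np(y')-y')\le\dd(y')$ by \eqref{dual}. Enlarging $K$, we get from the Taylor expansion of $\dd$ at $y$ that
\[
p\bullet(\np(y')-x)\le\dd(y')-r+p\bullet(y'-y)\le K\rho^2 .
\]
Thus $(\np,\dd)$ maps $\Omega_0\cap\mathbf{B}(y,\rho)$ into $A(x,p,K,\rho)\times[r-K\rho,r+K\rho]$. Apply \eqref{change} to the characteristic function of this product. By \eqref{crude} we obtain
\[
(1+2cr/n)^{-n}\,\Leb{n+1}(\mathbf{B}(y,\rho))\le2K\rho\,\Bigl(\max_{|u|=1}F(u)\Bigr)\,\mu(A(x,p,K,\rho)).
\]
So $\mu(A(x,p,K,\rho))$ is at least a positive constant times $\rho^n$, as required.
\end{proof}

\section{Heintze--Karcher inequality}\label{secmain}

Lemmas \ref{area} and \ref{sharp} give a localized form of the inequality. We use it with different weights to obtain the inequality itself, the finiteness of the volume, and the equality case.

\begin{Theorem}\label{main}
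Suppose $F$ is an elliptic integrand of class $\cnt{2}$, $c\in(0,\infty)$, and
\begin{gather*}
E\subseteq\R^{n+1}\text{ has finite perimeter},\qquad\Leb{n+1}(\R^{n+1}\setminus E)>0,\qquad \Haus{n}(\Clos(\partial^*E)\setminus\partial^*E)=0,\\
E\text{ has distributional $F$-mean curvature }H,\qquad 0<H\le c\quad\mu\text{ almost everywhere}.
\end{gather*}
Then $\Leb{n+1}(E)<\infty$ and
\begin{equation}\label{HK}
\Leb{n+1}(E)\le\frac{n}{n+1}\int\frac{F(\nu)}{H}\ud\mu .
\end{equation}
Equality holds if and only if $E$ is equivalent to a finite union of disjoint open Wulff shapes with radii at least $n/c$.
\end{Theorem}

\begin{proof}
If $\Sigma=\varnothing$, then $E$ is a null set and there is nothing to prove. So we may assume \eqref{hyp}. Set $R=n/H$, so that $R\ge n/c$.

\medskip
Claim 1: \emph{For every Borel function $\varphi\ge0$ on $\partial^*E\times(0,\infty)$,}
\begin{equation}\label{local}
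\int_\Omega\varphi(\np,\dd)\ud\Leb{n+1}\le\int F(\nu(x))\int_0^{R(x)}\varphi(x,t)\Bigl(1-\frac{t}{R(x)}\Bigr)^n\ud t\ud\mu(x).
\end{equation}

Apply \eqref{change} to $f(x,t)=\varphi(x,t)\max\{1-t/R(x),0\}^n$. By Lemma~\ref{sharp}, $f(\np,\dd)J\ge\varphi(\np,\dd)$ almost everywhere in $\Omega$, which proves the claim. For $\varphi=1$ the inner integral equals $R(x)/(n+1)$, and we get \eqref{HK}.

\medskip
Claim 2: \emph{$\Leb{n+1}(E)<\infty$.}

\medskip
By \eqref{local}, $\Leb{n+1}(\Omega\cap\{\dd<t\})\le t\,\mathcal{P}_F(E)$ for all $t>0$. For $x\in\Sigma$ we have $\dd<t$ on $W(x,t)$, so
\[
\omega\,t^{n+1}\le\Leb{n+1}(\R^{n+1}\setminus E)+t\,\mathcal{P}_F(E).
\]
Letting $t\to\infty$ shows that $\R^{n+1}\setminus E$ has infinite volume. By the isoperimetric inequality \cite[3.46]{AFP}, either $E$ or its complement has finite volume, and the claim follows.

\medskip
Assume now that equality holds in \eqref{HK}. Then both sides of \eqref{local} are finite and equal for $\varphi=1$. Applying \eqref{local} to $\varphi$ and to $1-\varphi$, we see that it is an equality whenever $0\le\varphi\le1$. For $x\in\partial^*E$ and $t>0$ let
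\[
W_x(t)=W\bigl(x-t\nabla F(\nu(x)),t\bigr).
\]
These sets increase with $t$, by \eqref{dual} and the triangle inequality.

\medskip
Claim 3: \emph{$W_x(R(x))\subseteq\Omega$ for $\mu$ almost all $x$.}

\medskip
Let $\varphi$ be the characteristic function of the Borel set $\{(x,t):W_x(t)\not\subseteq\Omega\}$. By Lemma~\ref{proj}\ref{proj:c}, $W_{\np(y)}(\dd(y))=W(y,\dd(y))\subseteq\Omega$ for almost all $y\in\Omega$. So the left-hand side of \eqref{local} vanishes, and hence so does the right-hand side. Thus, for $\mu$ almost all $x$, we have $W_x(t)\subseteq\Omega$ for almost all $t<R(x)$. The union of these sets is $W_x(R(x))$.

\medskip
Claim 4: \emph{Every connected component $U$ of $\Omega$ is a Wulff shape of radius at least $n/c$.}

\medskip
For $t>0$ the set $U\cap\{\dd\ge t\}$ is closed, because $\partial U\subseteq\Sigma$. It is bounded, because each of its points is the centre of a Wulff shape of radius $t$ inside $\Omega$, and $\Omega$ has finite volume. So $\dd|U$ attains its maximum $s$ at some point $a$, and $W(a,s)\subseteq U$.

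For almost all $y\in U$, the point $x=\np(y)$ satisfies $\dd(y)<R(x)$ and $W_x(R(x))\subseteq\Omega$, by Lemmas \ref{area} and \ref{sharp} and Claim~3. The Wulff shape $W_x(R(x))$ then contains $y$, so it lies in $U$, and its radius is at most $s$. Therefore
\begin{equation}\label{Rs}
n/c\le R(\np(y))\le s\qquad\text{for almost all }y\in U .
\end{equation}

Let $\Gamma=\Sigma\cap\partial W(a,s)$ be the set of points of $\Sigma$ nearest to $a$, and let $O$ be an open neighbourhood of $\Gamma$. If $\eps\in(0,s)$ is small, then by compactness every $y\in\Omega_0\cap W(a,\eps)$ has $\np(y)\in O$. It also has $\dd(y)>s-\eps$. Apply \eqref{local} to the characteristic function of $\{(x,t):x\in O,\ R(x)\le s,\ t>s-\eps\}$. In view of \eqref{Rs}, we get
\[
\omega\,\eps^{n+1}\le\int_OF(\nu)\ud\mu\,\int_{s-\eps}^s\Bigl(1-\frac ts\Bigr)^n\ud t=\frac{\eps^{n+1}}{(n+1)s^n}\int_OF(\nu)\ud\mu .
\]
Cancel $\eps^{n+1}$ and let $O$ decrease to $\Gamma$. By \eqref{touch} and \eqref{perW},
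\[
\int_\Gamma F\bigl(\mathbf{n}(W(a,s),x)\bigr)\ud\Haus{n}(x)=\int_\Gamma F(\nu)\ud\mu\ge(n+1)\,\omega\,s^n=\mathcal{P}_F(W(a,s)).
\]
So the closed set $\Gamma$ has full $\Haus{n}$ measure in $\partial W(a,s)$, and hence equals $\partial W(a,s)$. Since $U$ is connected and does not meet $\Sigma$, it follows that $U=W(a,s)$. By \eqref{Rs}, $s\ge n/c$.

\medskip
By Claims 2 and 4, $\Omega$ has finitely many components, so it has the asserted form.

Conversely, let $E$ be equivalent to a finite union of disjoint Wulff shapes $W(a_j,r_j)$. By strict convexity, any two of their boundaries share at most one point. So Remark~\ref{wulff} gives $H=n/r_j$ almost everywhere on $\partial W(a_j,r_j)$, and by \eqref{perW} the right-hand side of \eqref{HK} equals $\sum_j\omega\,r_j^{n+1}=\Leb{n+1}(E)$.
\end{proof}

\begin{Remark}
The hypothesis $\Haus{n}(\Sigma\setminus\partial^*E)=0$ holds whenever $\mu$ has positive lower $n$-density at every point of $\Sigma$. Such density bounds follow from the anisotropic Michael--Simon inequality in the recent preprint \cite{FT}. We have not used that work.
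\end{Remark}

We turn to critical points.

\begin{Definition}
A \emph{local variation} is a smooth family $(h_t)_{|t|<\eps}$ of diffeomorphisms of $\R^{n+1}$ such that $h_0$ is the identity and all $h_t$ equal the identity outside one compact set. A set $E$ of finite perimeter and finite volume is a \emph{volume-constrained critical point} of $\mathcal{P}_F$ if $\frac{\mathrm{d}}{\mathrm{d}t}\mathcal{P}_F(h_t(E))|_{t=0}=0$ for every local variation along which $\Leb{n+1}(h_t(E))$ is constant.
\end{Definition}

\begin{Corollary}\label{critical}
Let $F$ be an elliptic integrand of class $\cnt{2}$, and let $E$ be a volume-constrained critical point of $\mathcal{P}_F$ with $\Haus{n}(\Clos(\partial^*E)\setminus\partial^*E)=0$. Then $E$ is equivalent to a finite union of disjoint open Wulff shapes with equal radii.
\end{Corollary}

\begin{proof}
We may assume $\Leb{n+1}(E)>0$. Choose a smooth compactly supported field $g_0$ with $\int\nu\bullet g_0\ud\mu=1$, and let $g$ be any such field with $\int\nu\bullet g\ud\mu=0$. For small $(t,s)$, the volume of $(\mathrm{id}+tg+sg_0)(E)$ is a polynomial in $(t,s)$ with gradient $(0,1)$ at the origin. The implicit function theorem gives a volume preserving local variation $\mathrm{id}+tg+s(t)g_0$ with $s(0)=s'(0)=0$. Hence $\delta_FV(g)=0$. By linearity and density, \eqref{H} holds with the constant $H=\delta_FV(g_0)$.

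Take $g(x)=\chi(x/k)x$ in \eqref{H}, where $\chi$ is a cutoff function equal to $1$ near $0$. Apply the divergence theorem to the right-hand side and let $k\to\infty$. Dominated convergence gives
\[
n\,\mathcal{P}_F(E)=(n+1)\,H\,\Leb{n+1}(E).
\]
So $H>0$ and equality holds in \eqref{HK}. By Theorem~\ref{main}, $E$ is equivalent to a finite union of disjoint open Wulff shapes, and by Remark~\ref{wulff} each of them has radius $n/H$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ale} A.~D. Alexandrov, Uniqueness theorems for surfaces in the large. V, \emph{Vestnik Leningrad. Univ.} 13 (1958), no.~19, 5--8.

\bibitem{All} W.~K. Allard, An integrality theorem and a regularity theorem for surfaces whose first variation with respect to a parametric elliptic integrand is controlled, \emph{Proc. Sympos. Pure Math.} 44 (1986), 1--28.

\bibitem{AFP} L.~Ambrosio, N.~Fusco and D.~Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

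\bibitem{Cab} X.~Cabr\'e, Nondivergent elliptic equations on manifolds with nonnegative curvature, \emph{Comm. Pure Appl. Math.} 50 (1997), 623--665.

\bibitem{CIL} M.~G. Crandall, H.~Ishii and P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations, \emph{Bull. Amer. Math. Soc.} 27 (1992), 1--67.

\bibitem{DM} M.~G. Delgadino and F.~Maggi, Alexandrov's theorem revisited, \emph{Anal. PDE} 12 (2019), 1613--1642.

\bibitem{DDG} G.~De Philippis, A.~De Rosa and F.~Ghiraldin, Rectifiability of varifolds with locally bounded first variation with respect to anisotropic surface energies, \emph{Comm. Pure Appl. Math.} 71 (2018), 1123--1148.

\bibitem{DDH} G.~De Philippis, A.~De Rosa and J.~Hirsch, The area blow up set for bounded mean curvature submanifolds with respect to elliptic surface energy functionals, \emph{Discrete Contin. Dyn. Syst.} 39 (2019), 7031--7056.

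\bibitem{DKS} A.~De Rosa, S.~Kolasi\'nski and M.~Santilli, Uniqueness of critical points of the anisotropic isoperimetric problem for finite perimeter sets, \emph{Arch. Ration. Mech. Anal.} 238 (2020), 1157--1198. Numbering refers to the version of August 2019, arXiv:1908.09795.

\bibitem{Fed} H.~Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem{FT} B.~Firester and R.~Tsiamis, The anisotropic Michael--Simon inequality, arXiv:2608.31164.

\bibitem{HLMG} Y.~He, H.~Li, H.~Ma and J.~Ge, Compact embedded hypersurfaces with constant higher order anisotropic mean curvatures, \emph{Indiana Univ. Math. J.} 58 (2009), 853--868.

\bibitem{HS} D.~Hug and M.~Santilli, Curvature measures and soap bubbles beyond convexity, \emph{Adv. Math.} 411 (2022), 108802.

\bibitem{JN} V.~Julin and J.~Niinikoski, Quantitative Alexandrov theorem and asymptotic behavior of the volume preserving mean curvature flow in 3D, \emph{Anal. PDE} 16 (2023), 679--710.

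\bibitem{KS1} S.~Kolasi\'nski and M.~Santilli, Quadratic flatness and regularity for codimension-one varifolds with bounded anisotropic mean curvature, arXiv:2507.18357.

\bibitem{KS2} S.~Kolasi\'nski and M.~Santilli, Perpendicularity and locality for codimension-one varifolds with bounded anisotropic mean curvature, arXiv:2603.21983.

\bibitem{MR} S.~Montiel and A.~Ros, Compact hypersurfaces: the Alexandrov theorem for higher order mean curvatures, in \emph{Differential geometry}, Pitman Monogr. Surveys Pure Appl. Math. 52, 1991, 279--296.

\bibitem{San1} M.~Santilli, Normal bundle and Almgren's geometric inequality for integral varifolds of bounded mean curvature, arXiv:1903.10379.

\bibitem{San2} M.~Santilli, Bubbling of almost critical points of anisotropic isoperimetric problems with degenerating ellipticity, arXiv:2603.25644.

\bibitem{SW} B.~Solomon and B.~White, A strong maximum principle for varifolds that are stationary with respect to even parametric elliptic functionals, \emph{Indiana Univ. Math. J.} 38 (1989), 683--691.

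\bibitem{Tay} J.~E. Taylor, Unique structure of solutions to a class of nonelliptic variational problems, \emph{Proc. Sympos. Pure Math.} 27, Part 1 (1975), 419--427.

\bibitem{Vil} C.~Villani, \emph{Optimal transport: old and new}, Springer, 2009.

\end{thebibliography}

\end{document}
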